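\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm,a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Twisted Jacobian algebras in arbitrary characteristic]{Twisted Jacobian algebras and equivariant matrix factorizations\\ in arbitrary characteristic}
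\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a diagonal Landau-Ginzburg orbifold in characteristic zero, S.~Lee identified the twisted Jacobian algebra with the endomorphism algebra of the twisted diagonal matrix factorization. We compute this endomorphism algebra with no hypothesis on the characteristic, the group or the action. For a linear action and an isolated singularity, the sector of $g$ is the function ring of the $g$-fixed part of the critical scheme, and the structure constants are Pfaffians. When the characteristic divides the order of $g$, this ring need not be the Jacobian ring of the restriction to the fixed locus. For a nonlinear action we give a necessary and sufficient condition for Lee's classification of closed morphisms to persist. It always holds in characteristic zero. It can fail in every positive characteristic, where the cohomology of any spinor complex with an isolated zero occurs, up to multiplicity, as a sector.
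\end{abstract}
\maketitle

\section{Introduction}

The state space of an orbifold topological field theory has one sector for each element of the symmetry group, and its product takes the sectors of $g$ and $h$ to the sector of $gh$. For a Landau-Ginzburg orbifold, that is, a function $W$ with a group $G$ of symmetries, this graded algebra is the {\em twisted Jacobian algebra} $\Jac'(W,G)$. If $W$ is a polynomial with an isolated singularity over a field of characteristic $0$, and $G$ is a finite group of diagonal matrices, its underlying module is
\begin{equation}\label{eq:classical}
\bigoplus_{g\in G}\Jac(W^g)\cdot\xi_g,\qquad W^g:=W|_{\Fix(g)}.
\end{equation}
The product has been studied from several sides.
\begin{itemize}
\item Kaufmann \cite{Kau} gave axioms for products on \eqref{eq:classical}. Basalaev-Takahashi-Werner \cite{BTW} proved an existence and uniqueness theorem for invertible polynomials.
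\item Shklyarov \cite{Shk} derived a product formula from Hochschild cohomology for all diagonal actions in characteristic $0$. The case of invertible polynomials was completed in \cite{BT,HLL}.
\item Basalaev-Ionov \cite{BI} treated Fermat type polynomials with non-abelian symmetry groups.
\item Lee \cite{Lee} recovered Shklyarov's product inside a category of matrix factorizations, and later extended the method to nonisolated singularities with finite abelian symmetry groups \cite{Lee2}.
\item When the characteristic divides $|G|$, the Hochschild cohomology of skew group algebras without potential was studied by Shepler-Witherspoon \cite{SW} and Lawson-Shepler \cite{LS}.
\end{itemize}

Our starting point is the main theorem of \cite{Lee}. Let $\Delta_W^G=\bigoplus_{g}\Delta_g$ be the twisted diagonal, the sum of the Koszul matrix factorizations of $W\boxminus W=W(y)-W(x)$ along the graphs of the elements of $G$ (see Section \ref{sec:diagonal}).

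\begin{theorem}[\cite{Lee}]\label{thm:lee}
Let $k$ be a field of characteristic $0$, let $W$ be a polynomial with an isolated singularity, and let $G$ be a finite group of diagonal symmetries of $W$. Then Shklyarov's algebra on \eqref{eq:classical} is isomorphic to $\Hom_{MF_{1\times G}(W\boxminus W)}(\Delta_W^G,\Delta_W^G)$.
\end{theorem}

This endomorphism algebra makes sense for any action in any characteristic, but it is not always described by \eqref{eq:classical}. For instance, let $g$ exchange the variables of $W=y_1^3+y_2^3$ in characteristic $2$. Then $W^g=0$, so $\Jac(W^g)$ is infinite dimensional, whereas the endomorphism algebra is finite dimensional. The formulas of \cite{Shk,Lee} also divide by factorials and by the numbers $1-g_i$, where $g_i$ are the nontrivial eigenvalues of $g$.

We remove all the hypotheses of Theorem \ref{thm:lee}. In Definition \ref{def:jac} we attach to each $g$ an explicit $\Z/2$-graded complex $C_g$ of rank $2^n$ over the ring of functions in $n$ variables. We give a product formula on $\Jac'(W,G):=\bigoplus_g H(C_g)$ which involves no division by scalars.

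\begin{thmx}\label{thmA}
Let $k$ be a commutative ring, $W$ a polynomial or a formal power series over $k$, and $G$ any group of (possibly nonlinear) automorphisms preserving $W$. There is an isomorphism of $(\Z/2\times G)$-graded algebras
\[ \Jac'(W,G)\cong \Hom_{MF_{1\times G}(W\boxminus W)}(\Delta_W^G,\Delta_W^G).\]
This algebra is braided super-commutative. If $k$ is a field and $\Jac(W)$ is finite dimensional, the product puts the sectors of $g$ and $g^{-1}$ in perfect duality.
\end{thmx}

The main task is to compute the sectors. The ring which replaces $\Jac(W^g)$ is
\[ \Jac(W)_g:=\Jac(W)/(y-gy),\]
the function ring of the $g$-fixed subscheme of the critical scheme. So the critical scheme has to be formed before passing to fixed points. For linear actions the answer is complete.

\begin{thmx}\label{thmB}
Let $k$ be any field, $W\in k[y_1,\cdots,y_n]$ a polynomial with finite dimensional Jacobian ring, and $G\subset GL_n(k)$ a group preserving $W$. Put $d_g={\rm rank}(1-g)$. Then
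\[ \Hom_{MF_{1\times G}(W\boxminus W)}(\Delta_W^G,\Delta_W^G)\cong\bigoplus_{g\in G}\Jac(W)_g\cdot\xi_g,\qquad |\xi_g|=d_g \bmod 2,\]
and $\xi_g\bullet\xi_h=\sigma_{g,h}\,\xi_{gh}$, where $\sigma_{g,h}$ is the Pfaffian \eqref{eq:pf} of an explicit matrix of size $d_g+d_h+d_{gh}$.
\end{thmx}

If the order of $g$ is invertible in $k$, then $\Jac(W)_g=\Jac(W^g)$ and we return to \eqref{eq:classical}. Our concern is with {\em wild} automorphisms, those whose order is divisible by the characteristic. They need not be linearizable, and their fixed schemes can be singular.

The proof of Theorem \ref{thm:lee} rests on a classification of closed morphisms: each sector is generated by a morphism with leading coefficient $1$, and a class is determined by its leading coefficient \cite[Sections 3 and 4]{Lee}. We determine exactly when this classification holds.

\begin{thmx}\label{thmC}
Let $k$ be a field, let $W\in k[[y_1,\cdots,y_n]]$ have an isolated critical point at the origin, and let $g$ be an automorphism preserving $W$. The following are equivalent.
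\begin{enumerate}
\item $\Jac(W)_g$ is a complete intersection.
\item Taking the coefficient of a single suitable monomial gives an isomorphism $\Hom(\Delta_1,\Delta_g)\cong\Jac(W)_g$.
\item Some closed morphism $\Delta_1\to\Delta_g$ does not vanish at the origin.
\end{enumerate}
They hold if the fixed scheme of $g$ is a complete intersection, and they hold for every $g$ if ${\rm char}\,k=0$. If they hold for $g$, $h$ and $gh$, then $\sigma_{g,h}$ is again given by \eqref{eq:pf}.
\end{thmx}

One might hope that these conditions always hold for finite groups. They do not. Every $C_g$ is the spinor complex of an isotropic section of an orthogonal bundle, in the sense of Polishchuk-Vaintrob \cite{PV1}; the case of an isolated zero is studied in \cite{KORT}. It turns out that the cohomology of every such complex occurs.

\begin{thmx}\label{thmD}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
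\item There are an isolated singularity $W\in k[[y_1,y_2]]$ and a symmetry $g$ of order $p$ whose sector has even part of dimension $1$ and odd part of dimension $p$.
\item Let $T=k[[z_1,\cdots,z_m]]$, and let $A_1,\cdots,A_m,B_1,\cdots,B_m\in T$ generate a proper ideal of finite colength and satisfy $\sum A_iB_i=0$. There are an isolated singularity in $2m$ variables and a symmetry $g$ with $g^p=1$ whose sector is, as a graded $T$-module, a direct sum of $r\geq 1$ copies of the cohomology of the spinor complex $hom_T(K(A\mid B),T)$.
\end{enumerate}
\end{thmx}

Two tools are borrowed. The reduction of morphism complexes in Lemma \ref{lem:reduction} is that of Dyckerhoff \cite{Dyc}, and it is used in the same way in \cite{Lee}. The comultiplication in Lemma \ref{lem:delta} is Shklyarov's \cite{Shk}, written with divided powers. Exponential formulas for cocycles go back to \cite{Shk,Lee}, and the calculus of diagonal factorizations over an arbitrary ring was developed by Carqueville-Murfet \cite{CM}. We include proofs of the two lemmas, and we do not use Theorem \ref{thm:lee}. When $|G|$ is not invertible, taking invariants is not exact, and we make no claim about $HH^*(MF_G(W))$.

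Section \ref{sec:prelim} defines $\Jac'(W,G)$ and identifies its underlying module with the endomorphisms of $\Delta_W^G$. Section \ref{sec:class} classifies closed endomorphisms. Section \ref{sec:mult} compares the products and completes the proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. Section \ref{sec:wild} proves Theorem \ref{thmD} and works out an example for $SL_2(\F_p)$.

\subsection{Standing assumptions and notations}
\begin{enumerate}
\item $k$ is a commutative ring, $x=(x_1,\cdots,x_n)$ and $y=(y_1,\cdots,y_n)$. Either $R=k[y]$ and $S=k[x,y]$ (the {\em affine case}), or $R=k[[y]]$ and $S=k[[x,y]]$ (the {\em formal case}). We fix $W\in R$ and put $\Jac(W)=R/(\partial W/\partial y_1,\cdots,\partial W/\partial y_n)$.
\item $G$ is a group acting by substitutions $y\mapsto gy\in R^n$, with $(gh)y=g(hy)$ and $W(gy)=W(y)$. In the formal case $gy$ has no constant term. We write $h^*$ for the substitution $y\mapsto hy$ in functions, forms and matrices.
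\item We call $W$ {\em isolated} if $k$ is a field and $\Jac(W)$ is finite dimensional. In the formal case we then assume that the origin is a critical point, and $\fm$ denotes the maximal ideal of $R$.
\item Variables $\theta_i,\theta_i',\theta_i'',\zeta_i$ are odd, $\partial_i=\partial/\partial\theta_i$, and $\theta_P=\theta_{i_1}\cdots\theta_{i_d}$ for $P=\{i_1<\cdots<i_d\}$. The coefficient of a monomial $o$ in a form $\omega$ is $\langle\omega,o\rangle$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Koszul matrix factorizations}
A matrix factorization of an element $F$ of a commutative ring $A$ is a $\Z/2$-graded free module with an odd operator $d$ whose square is $F$. Linear maps between two factorizations of $F$ form a complex $hom$ with differential $D\phi=d'\phi-(-1)^{|\phi|}\phi d$ and cohomology $\Hom$. Tensor products of maps follow the sign rule $(\alpha\otimes\beta)(\omega'\otimes\omega'')=(-1)^{|\beta||\omega'|}\alpha(\omega')\otimes\beta(\omega'')$.

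For $a,b\in A^m$, let $K(a\mid b)$ be the exterior algebra $A[\theta_1,\cdots,\theta_m]$ with the operator
\[ d=\iota+\lambda,\qquad \iota=\sum a_i\partial_i,\qquad \lambda=\sum b_i\theta_i.\]
It is a matrix factorization of $\sum a_ib_i$. If this sum is zero, it is a complex, the {\em spinor complex} of $(a,b)$. In that case the ideal $(a,b)$ acts on it by nullhomotopic maps, since $[d,\theta_i]=a_i$ and $[d,\partial_i]=b_i$.

For a $2$-form $\pi=\sum_{i<j}\pi_{ij}\theta_i\theta_j$ we put
\[ e^\pi:=\prod_{i<j}(1+\pi_{ij}\theta_i\theta_j).\]
The coefficients of $e^\pi$ are the principal Pfaffians of the alternating matrix $(\pi_{ij})$. Over a $\mathbb{Q}$-algebra $e^\pi$ is the usual exponential. Its standard properties are polynomial identities with integer coefficients, so they hold over every $A$. Thus $e^{\pi+\pi'}=e^\pi e^{\pi'}$, the exponential commutes with linear substitutions of the $\theta_i$, and
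\begin{equation}\label{eq:gauge}
(\iota+\lambda)(e^\pi\omega)=e^\pi(\iota+\lambda+\iota\pi)\omega.
\end{equation}

Let $\eps:K(a\mid b)\to A/(a)$ be the map which sets all $\theta_i$ to zero. It is closed if $A/(a)$ is given the zero differential.

\begin{lemma}[cf. {\cite[Lemma 4.2]{Dyc}}]\label{lem:reduction}
Let $a$ be a regular sequence and let $N$ be a matrix factorization of $\sum a_ib_i$ of finite rank. Composition with $\eps$ is a surjective quasi-isomorphism
\[ hom(N,K(a\mid b))\to hom(N,A/(a)).\]
In particular, two closed maps $N\to K(a\mid b)$ with the same composite with $\eps$ are homotopic.
\end{lemma}

\begin{proof}
The map is surjective because $N$ is free. Let $\phi$ be a closed element of its kernel, and decompose it as $\phi_r+\phi_{r+1}+\cdots$ by the $\theta$-degree of its values. If $r>0$, the component of $D\phi=0$ in degree $r-1$ gives $\iota\phi_r=0$. If $r=0$, then $\phi_0$ takes values in $(a)$. In both cases exactness of the Koszul complex gives $\psi$, with values in degree $r+1$, such that $\phi_r=\iota\psi$. The map $\psi$ lies in the kernel, and $\phi-D\psi$ starts in degree $r+1$. After finitely many steps we reach zero, so the kernel is acyclic.
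\end{proof}

\subsection{Twisted Jacobian algebras}
Let $u,v,w$ be $n$-tuples of independent variables. Define
\[ \nabla_iW(u,v)=\frac{W(v_1,\cdots,v_i,u_{i+1},\cdots,u_n)-W(v_1,\cdots,v_{i-1},u_i,\cdots,u_n)}{v_i-u_i}\]
and $K(u,v):=K(v-u\mid\nabla W(u,v))$. This is a matrix factorization of $W(v)-W(u)$. With $w^{(j)}=(w_1,\cdots,w_j,v_{j+1},\cdots,v_n)$, put
\[ H_{ij}=\frac{\nabla_iW(u,w^{(j)})-\nabla_iW(u,w^{(j-1)})}{w_j-v_j},\qquad \eta(u,v,w)=\sum_{j\leq i}H_{ij}\,\theta''_j\theta'_i.\]
Note that $H_{ij}=0$ for $j>i$. All these quotients are polynomials or power series, so we may substitute other tuples for $u,v,w$. We write $\theta'$ and $\theta''$ for the odd variables of the two factors of $K(u,v)\otimes K(v,w)$.

\begin{lemma}[cf. \cite{Shk}]\label{lem:delta}
The map
\[ \delta(u,v,w):K(u,w)\to K(u,v)\otimes K(v,w),\qquad \omega(\theta)\mapsto e^{\eta(u,v,w)}\,\omega(\theta'+\theta'')\]
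is closed. Setting $\theta'=0$ or $\theta''=0$ in $\delta(\omega)$ gives back $\omega$.
\end{lemma}

\begin{proof}
The last claim holds because each term of $\eta$ contains both a $\theta'$ and a $\theta''$. The substitution $\theta\mapsto\theta'+\theta''$ commutes with $\iota$. By \eqref{eq:gauge} it therefore suffices to prove
\[ \iota\eta=\sum_i\big(\nabla_iW(u,w)-\nabla_iW(u,v)\big)\theta_i'+\sum_j\big(\nabla_jW(u,w)-\nabla_jW(v,w)\big)\theta_j''.\]
The coefficient of $\theta_i'$ in $\iota\eta$ is $\sum_j(w_j-v_j)H_{ij}$, which telescopes to the required value. The coefficient of $\theta_j''$ is $-\sum_i(v_i-u_i)H_{ij}$. To compute it, put $F(t)=W(w_1,\cdots,w_{j-1},t,u_{j+1},\cdots,u_n)$, and denote divided differences by square brackets. Then $H_{jj}=F[u_j,v_j,w_j]$, so
\[ (v_j-u_j)H_{jj}=F[v_j,w_j]-F[u_j,w_j]=F[v_j,w_j]-\nabla_jW(u,w).\]
Telescoping over $i>j$ gives
\[ \sum_{i>j}(v_i-u_i)H_{ij}=\frac{\big(W(w^{(j)})-F(w_j)\big)-\big(W(w^{(j-1)})-F(v_j)\big)}{w_j-v_j}=\nabla_jW(v,w)-F[v_j,w_j].\]
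Adding the two identities finishes the proof.
\end{proof}

For $g\in G$ put
\[ a^g=y-gy,\qquad b^g=\nabla W(gy,y).\]
Since $W$ is invariant, $K(gy,y)=K(a^g\mid b^g)$ is a complex over $R$.

\begin{definition}\label{def:jac}
Let $C_g=hom_R(K(gy,y),R)$. The {\em twisted Jacobian algebra} of $(W,G)$ is $\Jac'(W,G)=\bigoplus_{g\in G}H(C_g)$, with the product induced by
\begin{equation}\label{eq:product}
\alpha\bullet\beta=(h^*\alpha\otimes\beta)\circ\delta(ghy,hy,y)\in C_{gh}\qquad(\alpha\in C_g,\ \beta\in C_h).
\end{equation}
Here $h^*\alpha$ is a functional on $K(ghy,hy)$. We call $H(C_g)$ the {\em sector} of $g$.
\end{definition}

By Lemma \ref{lem:delta}, the product \eqref{eq:product} satisfies the Leibniz rule and has the unit $\eps\in C_1$. Associativity on cohomology will follow from Theorem \ref{thm:main}.

We have $b_i^g\equiv\partial W/\partial y_i$ modulo $(a^g)$. Hence the ideal $I_g:=(a^g,b^g)$ satisfies
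\[ R/I_g=\Jac(W)_g,\]
and $H(C_g)$ is a module over this ring. The product is $R$-bilinear on cohomology. Indeed, it is $R$-linear in $\beta$, we have $(f\alpha)\bullet\beta=\alpha\bullet((h^*f)\beta)$, and $h^*f-f\in I_h$ acts as zero on $H(C_h)$.

\subsection{The twisted diagonal}\label{sec:diagonal}
Put $\Delta_g:=K(x,gy)$, a matrix factorization of $W(y)-W(x)$ over $S$, and $\Delta_W^G:=\bigoplus_{g\in G}\Delta_g$. The substitution $h^*$ maps $\Delta_g$ onto $\Delta_{gh}$. Letting $1\times h$ act by $(h^{-1})^*$ makes $\Delta_W^G$ a $(1\times G)$-equivariant factorization. Morphisms in $MF_{1\times G}(W\boxminus W)$ are the $S$-linear maps which commute with the action.

For a finite diagonal group, the kernel $\Delta_W^{G\times G}$ of \cite{PV2,Lee} is also the $(1\times G)$-equivariant factorization freely induced from the diagonal. It therefore agrees with $\Delta_W^G$, up to the relabelling $g\mapsto g^{-1}$ and a shift which does not affect endomorphisms.

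\begin{lemma}\label{lem:module}
\begin{enumerate}
\item Restriction to $\Delta_1$ identifies $hom_{MF_{1\times G}(W\boxminus W)}(\Delta_W^G,\Delta_W^G)$ with $\bigoplus_g hom(\Delta_1,\Delta_g)$. The composite of $\phi\in hom(\Delta_1,\Delta_g)$ and $\psi\in hom(\Delta_1,\Delta_h)$ becomes $\phi\cup\psi:=(h^*\phi)\circ\psi$.
\item Composition with $\eps$ is a quasi-isomorphism $hom(\Delta_1,\Delta_h)\to C_h$. It has as a right inverse the chain map
\[ \beta\mapsto\widetilde\beta:=(1\otimes\beta)\circ\delta(x,hy,y).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An equivariant map which equals $\phi$ on $\Delta_1$ must equal $h^*\phi$ on $\Delta_h$, and this rule extends every $\phi$. Since $\Delta_1$ has finite rank, its image lies in finitely many summands.

(2) The sequence $hy-x$ is regular in $S$, with quotient $R$, and $\Delta_1$ becomes $K(hy,y)$ over this quotient. So the first claim is Lemma \ref{lem:reduction}, and the second follows from Lemma \ref{lem:delta}.
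\end{proof}

\section{Classification of closed endomorphisms of $\Delta_W^G$}\label{sec:class}

In this section $W$ is isolated. We fix $g\in G$ and write $a,b,I$ for $a^g,b^g,I_g$. By Lemma \ref{lem:module}, we have to classify the cocycles of $C_g$.

\begin{definition}
A subset $P\subset\{1,\cdots,n\}$ is {\em admissible} for $g$ if the $n$ elements $a_i$ $(i\in P)$ and $b_j$ $(j\notin P)$ generate $I$.
\end{definition}

The ideal $I$ has finite colength. So at each maximal ideal these $n$ elements either generate the unit ideal or form a regular sequence, and their Koszul complex resolves $R/I$.

\begin{proposition}\label{prop:generator}
If $P$ is admissible, then $H(C_g)$ is concentrated in parity $|P|$, and
\[ H(C_g)\to\Jac(W)_g,\qquad [\alpha]\mapsto\alpha(\theta_P)\]
is an isomorphism. We write $\xi_g$ for the preimage of $1$.
\end{proposition}

\begin{proof}
Let $Q$ be the complement of $P$. The module $K(a\mid b)$ is free over the exterior algebra on the operators $\theta_i$ $(i\in P)$ and $\partial_j$ $(j\in Q)$. A generator is $\theta_Q$, which is killed by $\partial_i$ $(i\in P)$ and $\theta_j$ $(j\in Q)$. Rename $\partial_j$ as $\zeta_j$ for $j\in Q$. Up to a shift by $|Q|$, the complex $K(a\mid b)$ then becomes the exterior algebra $R[\theta_i,\zeta_j:i\in P,\,j\in Q]$ with the operator $\iota+\lambda^\circ$, where
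\[ \iota\theta_i=a_i,\qquad\iota\zeta_j=b_j,\qquad\lambda^\circ=\sum_{i\in P}b_i\theta_i+\sum_{j\in Q}a_j\zeta_j.\]
Here $\iota$ is the differential of a Koszul resolution of $R/I$, and $\iota\lambda^\circ=\sum a_ib_i=0$. Hence $\lambda^\circ=\iota\pi^\circ$ for a $2$-form $\pi^\circ$. By \eqref{eq:gauge}, multiplication by $e^{\pi^\circ}$ identifies our complex with the Koszul resolution. The dual of that resolution has cohomology $R/I$ in degree $n$ only. So $H(C_g)\cong R/I$, in parity $n+|Q|\equiv|P|$.

Next we write down a cocycle. Consider $\Lambda=R[\theta_1,\cdots,\theta_n,\zeta_j:j\in Q]$, with $\iota\theta_i=a_i$ for all $i$ and $\iota\zeta_j=b_j$. Put
\begin{equation}\label{eq:data1}
\pi=\pi^\circ+\sum_{j\in Q}\zeta_j\theta_j,\qquad o=\theta_P\prod_{j\in Q}\zeta_j\theta_j,
\end{equation}
and let $\varphi:R[\theta]\to\Lambda$ be the inclusion. Then $\iota\pi=\varphi(\lambda)$. Define
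\begin{equation}\label{eq:xi}
\xi(\omega)=\langle e^\pi\varphi(\omega),o\rangle.
\end{equation}
By \eqref{eq:gauge}, $\xi(d\omega)=\langle\iota(e^\pi\varphi(\omega)),o\rangle$. This is zero because $o$ has top degree, so $\xi$ is a cocycle. In $e^\pi\theta_P$, the variables $\theta_j$ with $j\in Q$ can only come from the terms $\zeta_j\theta_j$. Hence $\xi(\theta_P)=1$.

The entries of $d$ lie in $I$, so evaluation at $\theta_P$ is well defined on cohomology. It is surjective by the existence of $\xi$. Source and target have the same finite length, so it is bijective.
\end{proof}

When the fixed scheme of $g$ is a complete intersection, the variables $\zeta_j$ are not needed.

\begin{lemma}\label{lem:lci}
Suppose that $(a_i)_{i\in P}$ is a regular sequence generating the ideal $(a)$. Then $P$ is admissible. The class $\xi_g$ is represented by \eqref{eq:xi}, with $\Lambda=R[\theta_i:i\in P]$, $o=\theta_P$, and $\varphi$, $\pi$ as in the proof.
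\end{lemma}

\begin{proof}
For $j\notin P$ write $a_j=\sum_{i\in P}c_{ji}a_i$. Let $\varphi:R[\theta]\to\Lambda$ be the algebra map which fixes $\theta_i$ for $i\in P$ and sends $\theta_j$ to $\sum_ic_{ji}\theta_i$ for $j\notin P$. It commutes with $\iota$, so
\[ \varphi(\lambda)=\sum_{i\in P}\bar b_i\theta_i,\qquad \bar b_i:=b_i+\sum_{j\notin P}c_{ji}b_j,\]
is a cycle in the Koszul complex of $(a_i)_{i\in P}$. Hence $\varphi(\lambda)=\iota\pi$ for a $2$-form $\pi\in\Lambda$. In particular $\bar b_i\in(a)$, so $P$ is admissible. As before, \eqref{eq:xi} is a cocycle, and its value at $\theta_P$ is $1$.
\end{proof}

\begin{corollary}\label{cor:linear}
If $g$ is linear, then $H(C_g)=\Jac(W)_g\cdot\xi_g$ is free of rank one, and $\xi_g$ has parity $d_g={\rm rank}(1-g)$.
\end{corollary}

\begin{proof}
Choose $P$ so that the rows of $1-g$ indexed by $P$ form a basis of its row space. Apply Lemma \ref{lem:lci} and Proposition \ref{prop:generator}.
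\end{proof}

In this linear case the $c_{ji}$ are constants, and $\pi$ has a closed form. Complete $t_i=a_i$ $(i\in P)$ to a system of linear coordinates. For $l\in P$ put $D_lf=(f|_{t_m=0,\,m<l}-f|_{t_m=0,\,m\leq l})/t_l$, where $m$ runs over $P$. Then we may take
\begin{equation}\label{eq:pi}
\pi=\sum_{l,i\in P,\ l<i}D_l(\bar b_i)\,\theta_l\theta_i.
\end{equation}
Indeed, $\iota\big(\sum_{l<i}D_l(f)\theta_l\theta_i\big)+\sum_lD_l(t_if)\theta_l=f\theta_i$ for every $f$. Take $f=\bar b_i$, sum over $i$, and use $\sum t_i\bar b_i=0$.

\begin{remark}
Let $g$ act linearly on $V=k^n$. Differentiating $W(gy)=W(y)$ shows that $dW$ vanishes on $(1-g)V$ along $\Fix(g)$. If $V=\Fix(g)\oplus(1-g)V$, for instance if the order of $g$ is invertible in $k$, it follows that $\Jac(W)_g=\Jac(W^g)$. In general $\Jac(W)_g$ is only a quotient of $\Jac(W^g)$.
\end{remark}

We now prove the criterion for nonlinear automorphisms.

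\begin{theorem}\label{thm:criterion}
In the formal case the following are equivalent.
\begin{enumerate}
\item[(i)] $\Jac(W)_g$ is a complete intersection, that is, $I$ is generated by $n$ elements.
\item[(ii)] There is an admissible subset for $g$.
\item[(iii)] For some $P$, evaluation at $\theta_P$ is an isomorphism $H(C_g)\to\Jac(W)_g$.
\item[(iv)] Some closed morphism $\Delta_1\to\Delta_g$ is nonzero at $x=y=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The ideal $I$ is generated by a regular sequence, so $\bigoplus_rI^r/\fm I^r$ is the polynomial ring on the vector space $I/\fm I$. Let $[a_i]$ and $[b_i]$ be the classes in $I/\fm I$. Choose $P$ so that $([a_i])_{i\in P}$ is a basis of the span of all $[a_i]$, and write $[a_j]=\sum_{i\in P}c_{ji}[a_i]$ for $j\notin P$. In the polynomial ring,
\[ 0=\sum_{i=1}^n[a_i][b_i]=\sum_{i\in P}[a_i]\Big([b_i]+\sum_{j\notin P}c_{ji}[b_j]\Big).\]
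The $[a_i]$ with $i\in P$ are independent linear forms, so each bracket lies in their span. Thus the $[a_i]$ $(i\in P)$ and the $[b_j]$ $(j\notin P)$ span $I/\fm I$. By Nakayama's lemma $P$ is admissible.

(ii)$\Rightarrow$(iii) is Proposition \ref{prop:generator}.

(iii)$\Rightarrow$(iv). Take a cocycle $\alpha$ such that $\alpha(\theta_P)$ is a unit. Since $\eps\widetilde\alpha=\alpha$, the closed morphism $\widetilde\alpha$ is nonzero at the origin.

(iv)$\Rightarrow$(i). Let $\phi$ be closed and nonzero at the origin, and put $\alpha=\eps\phi$. Then $\phi$ is homotopic to $\widetilde\alpha$. The differentials of $\Delta_1$ and $\Delta_g$ vanish at the origin, so $\phi$ and $\widetilde\alpha$ agree there. Hence the reduction $\bar\alpha$ of $\alpha$ modulo $\fm$ is nonzero. The cocycle condition reads
\begin{equation}\label{eq:relation}
\sum_i a_i\,(\alpha\circ\partial_i)+\sum_ib_i\,(\alpha\circ\theta_i)=0.
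\end{equation}
We regard it as a system of linear relations among the $2n$ generators of $I$. Modulo $\fm$, its coefficient matrix is the map $e\mapsto\bar\alpha\circ e$ on the $2n$-dimensional space of operators $e=\sum s_i\partial_i+\sum t_i\theta_i$ with $s_i,t_i\in k$. If $\bar\alpha\circ e=0$, then $0=\bar\alpha\circ e^2=(\sum s_it_i)\bar\alpha$. So the hyperbolic quadratic form $\sum s_it_i$ vanishes on the kernel, which therefore has dimension at most $n$. The coefficient matrix of \eqref{eq:relation} thus has an invertible $n\times n$ minor, and $n$ of the generators can be expressed in terms of the other $n$.
\end{proof}

\begin{corollary}\label{cor:ci}
The conditions of Theorem \ref{thm:criterion} hold in each of the following cases.
\begin{enumerate}
\item The fixed scheme $R/(a)$ is a complete intersection. This includes smooth fixed schemes, isolated fixed points, and $n=1$.
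\item The field $k$ has characteristic $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A minimal generating subset of $a_1,\cdots,a_n$ is a regular sequence, so Lemma \ref{lem:lci} applies.

(2) The ring $\Jac(W)_g$ depends only on the action of $\gamma=g^*$ on $\Jac(W)$. For each $N$, the automorphisms of $R/\fm^N$ fixing $W$ form a linear algebraic group. The Jordan decompositions of $\gamma$ in these groups are compatible. They give $\gamma=\gamma_s\gamma_u$, where $\gamma_s$ and $\gamma_u$ are automorphisms of $R$ fixing $W$.

We have $\gamma_u=\exp v$ for a derivation $v$ with $v(W)=\sum v(y_i)\,\partial W/\partial y_i=0$. The partial derivatives of $W$ form a regular sequence, so each $v(y_i)$ lies in the Jacobian ideal. Hence $\gamma_u$ acts trivially on $\Jac(W)$, and we may replace $\gamma$ by $\gamma_s$. By semisimplicity we can choose, successively in $N$, compatible $\gamma_s$-stable complements of $\fm^2/\fm^N$ in $\fm/\fm^N$. In the resulting coordinates $\gamma_s$ is linear, so (1) applies.
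\end{proof}

\section{Comparison of multiplications}\label{sec:mult}

We return to arbitrary $k$ and $W$.

\begin{theorem}\label{thm:main}
Composition with $\eps$ induces an isomorphism of algebras
\[ \Big(\bigoplus_{g\in G}\Hom(\Delta_1,\Delta_g),\,\cup\Big)\to\big(\Jac'(W,G),\,\bullet\big).\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:module} the map is bijective, and each class in $\Hom(\Delta_1,\Delta_h)$ is represented by $\widetilde\beta$ for a cocycle $\beta\in C_h$. Let $\phi\in hom(\Delta_1,\Delta_g)$ be closed, and put $\alpha=\eps\phi$. The map $\eps$ on $\Delta_{gh}$ sets $x=ghy$, and $\eps\circ h^*\phi=h^*\alpha$. Therefore
\[ \eps(\phi\cup\widetilde\beta)=h^*\alpha\circ(1\otimes\beta)\circ\delta(ghy,hy,y)=\alpha\bullet\beta.\qedhere\]
\end{proof}

\subsection{Structure constants}
Let $W$ be isolated, and suppose that $g,h,gh$ have admissible subsets $P_g,P_h,P_{gh}$. Represent $\xi_g$ and $\xi_h$ by \eqref{eq:xi}, with data $(\Lambda_g,\varphi_g,\pi_g,o_g)$ and $(\Lambda_h,\varphi_h,\pi_h,o_h)$ taken from \eqref{eq:data1} or from Lemma \ref{lem:lci}. Mark the variables of $\Lambda_g$ with one prime and those of $\Lambda_h$ with two. Let $\varphi$ be the substitution which acts by $h^*\varphi_g$ on $\theta'$ and by $\varphi_h$ on $\theta''$. Put
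\[ \Omega=h^*\pi_g'+\pi_h''+\varphi\big(\eta(ghy,hy,y)\big),\qquad \ell_i=\varphi(\theta_i'+\theta_i'')\quad(i\in P_{gh}).\]
Order the odd variables as they appear in $o_h''o_g'$. We write $\Omega$ also for the alternating matrix of this $2$-form, and $L$ for the matrix whose columns are the coefficients of the $\ell_i$.

\begin{theorem}\label{thm:pf}
We have $\xi_g\bullet\xi_h=\sigma_{g,h}\,\xi_{gh}$, where, with $d=|P_{gh}|$,
\begin{equation}\label{eq:pf}
\sigma_{g,h}=\Big\langle e^\Omega\prod_{i\in P_{gh}}\ell_i,\ o_h''o_g'\Big\rangle=(-1)^{d(d-1)/2}\,\Pf\begin{pmatrix}\Omega&L\\-L^T&0\end{pmatrix}\in\Jac(W)_{gh}.
\end{equation}
The product is taken in increasing order, and a Pfaffian of odd size is zero.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:generator} and \eqref{eq:product},
\[ \sigma_{g,h}=(\xi_g\bullet\xi_h)(\theta_{P_{gh}})=(h^*\xi_g\otimes\xi_h)\Big(e^{\eta(ghy,hy,y)}\prod_{i\in P_{gh}}(\theta_i'+\theta_i'')\Big).\]
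By \eqref{eq:xi}, the functional $h^*\xi_g\otimes\xi_h$ applies $\varphi$, multiplies by $e^{h^*\pi_g'+\pi_h''}$, and takes $(-1)^{|P_g||P_h|}$ times the coefficient of $o_g'o_h''$. The monomials $o_g$ and $o_h$ have parities $|P_g|$ and $|P_h|$, so this is the coefficient of $o_h''o_g'$. This proves the first equality.

For the second, number the $\ell_i$ as $\ell_1,\cdots,\ell_d$ and adjoin odd variables $\nu_1,\cdots,\nu_d$. The Pfaffian is the top coefficient of $e^{\Omega+\sum\ell_i\nu_i}$, and $\prod\ell_i\nu_i=(-1)^{d(d-1)/2}\ell_1\cdots\ell_d\,\nu_1\cdots\nu_d$.
\end{proof}

For a linear action we use Lemma \ref{lem:lci} and \eqref{eq:pi}, and the matrix has size $d_g+d_h+d_{gh}$. Thus Theorem \ref{thmB} follows from Corollary \ref{cor:linear} and Theorems \ref{thm:main} and \ref{thm:pf}. Theorem \ref{thmC} follows from Lemma \ref{lem:module}, Theorem \ref{thm:criterion}, Corollary \ref{cor:ci} and Theorem \ref{thm:pf}. For diagonal groups in characteristic $0$, the three terms of $\Omega$ play the roles of Shklyarov's $H_{W,g}$, $H_{W,h}$ and $H_W$.

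\subsection{Commutativity and duality}
Again let $k$ and $W$ be arbitrary. The factorization $\Delta_1$ carries no evident action of the diagonal copy of $G$, but it carries one up to homotopy. The map $K(gx,gy)\to S/(y-x)$ which sets $\theta=0$ is closed. By Lemma \ref{lem:reduction} it equals $\eps\tau_g$ for a closed even map
\[ \tau_g(x,y):K(gx,gy)\to K(x,y),\]
which is unique up to homotopy. For $\beta\in C_h$ define
\[ g\cdot\beta=(g^{-1})^*\big(\beta\circ\tau_g(hy,y)\big)\in C_{ghg^{-1}}.\]

\begin{proposition}\label{prop:comm}
This rule defines an action of $G$ on $\Jac'(W,G)$ by algebra automorphisms. For homogeneous $\alpha\in H(C_g)$ and $\beta\in H(C_h)$,
\[ \alpha\bullet\beta=(-1)^{|\alpha||\beta|}\,(g\cdot\beta)\bullet\alpha.\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:reduction} gives homotopies $\tau_1\simeq{\rm id}$ and
\[ \tau_{gg'}(x,y)\simeq\tau_{g'}(x,y)\circ\tau_g(g'x,g'y),\qquad \delta(u,v,w)\circ\tau_g(u,w)\simeq(\tau_g\otimes\tau_g)\circ\delta(gu,gv,gw).\]
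Indeed, in each case the target is a Koszul factorization on a regular sequence, and both sides composed with $\eps$ give the map which sets $\theta=0$. The first two homotopies show that we have an action, and the last shows that it preserves \eqref{eq:product}.

Now let $\alpha$ and $\beta$ be cocycles, and let $\alpha(x)$ be the functional on $K(gx,x)$ obtained from $\alpha$ by renaming $y$ as $x$. Consider the closed maps $K(gx,y)\to K(x,y)$ given by
\[ \Phi_1=(\alpha(x)\otimes1)\circ\delta(gx,x,y),\qquad \Phi_2=(\tau_g\otimes\alpha)\circ\delta(gx,gy,y).\]
By Lemma \ref{lem:delta} we have $\eps\Phi_1=\alpha=\eps\Phi_2$, so $\Phi_1\simeq\Phi_2$. Substitute $x=hy$ and compose with $\beta$. Then $\Phi_1$ gives $(-1)^{|\alpha||\beta|}\alpha\bullet\beta$, and $\Phi_2$ gives $(g^*(g\cdot\beta)\otimes\alpha)\circ\delta(ghy,gy,y)=(g\cdot\beta)\bullet\alpha$.
\end{proof}

If $W$ is isolated, the empty set is admissible for $g=1$, so $H(C_1)=\Jac(W)$. This ring is a complete intersection. Hence it has a Frobenius form, that is, a linear form ${\rm tr}:\Jac(W)\to k$ whose kernel contains no nonzero ideal.

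\begin{proposition}\label{prop:frob}
If $W$ is isolated, then $(\alpha,\beta)\mapsto{\rm tr}(\alpha\bullet\beta)$ is a perfect pairing between $H(C_g)$ and $H(C_{g^{-1}})$. In particular, $\Jac'(W,G)$ is a Frobenius algebra when $G$ is finite.
\end{proposition}

\begin{proof}
Let $C$ be a $\Z/2$-graded complex of finite free $R$-modules which is contractible at every nonmaximal prime. Each $C_g$ is such a complex, because $I_g$ acts by nullhomotopic maps. Write $C^\vee=hom(C,R)$. In the minimal injective resolution $0\to R\to E^0\to\cdots\to E^n\to0$, the module $E^j$ is the sum of the injective hulls of the $R/\mathfrak p$ with $\mathfrak p$ of height $j$. So $hom(C,E^j)$ is acyclic for $j<n$. The connecting maps give the local duality isomorphism
\begin{equation}\label{eq:duality}
H(C^\vee)\cong\Hom_R(H(C),E^n),
\end{equation}
which is natural in $C$. Consequently, if a closed map between two such complexes vanishes on cohomology, so does its transpose.

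The element $t=\theta_1\cdots\theta_n$ is a cycle of $K(y,y)=C_1^\vee$. Define $\Theta:C_g\to C_{g^{-1}}^\vee$ by $\Theta(\alpha)(\beta)=(\alpha\bullet\beta)(t)$. By the Leibniz rule, $\Theta$ commutes with the differentials up to sign. In $\delta(t)=e^\eta\prod_i(\theta_i'+\theta_i'')$, the coefficient of $\theta_P'\theta_Q''$ vanishes if $|P|+|Q|<n$. If $|P|+|Q|=n$, it is $\pm1$ when $P$ and $Q$ are complementary and $0$ otherwise. So $\Theta$ is $(g^{-1})^*$-semilinear with an invertible triangular matrix, and it is bijective on cohomology.

Let $\alpha$ be a homogeneous cocycle with nonzero class. Then $\Theta(\alpha)$ has nonzero class, and it is the image of $t$ under the transpose of $\alpha\bullet-:C_{g^{-1}}\to C_1$. Hence $\alpha\bullet\beta\neq0$ in $\Jac(W)$ for some class $\beta$. Multiplying $\beta$ by a suitable function, we get ${\rm tr}(\alpha\bullet\beta)\neq0$. The pairing is even, so it is nondegenerate on the left. The same holds with $g^{-1}$ in place of $g$. Both sectors are finite dimensional, so the pairing is perfect.
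\end{proof}

Lemma \ref{lem:module}, Theorem \ref{thm:main} and Propositions \ref{prop:comm} and \ref{prop:frob} prove Theorem \ref{thmA}.

\section{Application: wild automorphisms}\label{sec:wild}

\subsection{Two variables}
Let $W\in k[[y_1,y_2]]$ be isolated. Here all sectors can be written down, using the Segre factorization of an isotropic vector of rank four (compare \cite{KORT}). Since $R$ is factorial and $a_1^gb_1^g+a_2^gb_2^g=0$, there are $f,q,r,s\in R$ with
\[ a^g=f\cdot(q,r),\qquad b^g=s\cdot(r,-q).\]
If $a^g\neq0$, take for $f$ the greatest common divisor of its entries. If $a^g=0$, take $f=0$ and $s=1$. The ideal $I_g=(f,s)(q,r)$ has finite colength, so both pairs $(f,s)$ and $(q,r)$ are coprime.

\begin{proposition}\label{prop:two}
We have $H^{\rm even}(C_g)\cong R/(q,r)$ and $H^{\rm odd}(C_g)\cong R/(f,s)$.
\end{proposition}

\begin{proof}
Put $\omega_0=f+s\theta_1\theta_2$ and $\omega_1=r\theta_1-q\theta_2$. Then
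\[ d(1)=s\omega_1,\qquad d(\theta_1\theta_2)=-f\omega_1,\qquad d(\theta_1)=q\omega_0,\qquad d(\theta_2)=r\omega_0.\]
An even functional is closed if and only if it kills $\omega_0$. By coprimality, it is then a multiple of the functional $\alpha_0$ with $\alpha_0(1)=s$ and $\alpha_0(\theta_1\theta_2)=-f$. For odd $\beta$ we have $\beta\circ d=\beta(\omega_1)\alpha_0$, and $\beta(\omega_1)$ runs over $(q,r)$. This gives the even part. The odd part is computed in the same way, with $\omega_0$ and $\omega_1$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
Let $gy=\big(y_1/(1+y_1),\,(1+y_1)y_2\big)$. Then $g^jy=\big(y_1/(1+jy_1),\,(1+jy_1)y_2\big)$, so $g$ has order $p$. The functions
\[ y_1y_2,\qquad Y=(1-y_1^{p-1})y_2^p,\qquad X=(y_1y_2)^p/Y=y_1^p/(1-y_1^{p-1})\]
are invariant. Put $W=y_1y_2(Y+X^p)$. Then
\[ \partial W/\partial y_1=y_2(y_2^p+X^p),\qquad\partial W/\partial y_2=y_1(Y+X^p).\]
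The two brackets differ by $y_1^{p-1}y_2^p$, and neither is divisible by $y_1$ or $y_2$. So the partial derivatives are coprime, and $W$ is isolated.

We may take $f=y_1$, $q=y_1/(1+y_1)$ and $r=-y_2$. Modulo $y_1$ we have $-sy_2=b_1^g\equiv\partial W/\partial y_1\equiv y_2^{p+1}$, so $s\equiv-y_2^p$. Proposition \ref{prop:two} gives
\[ H^{\rm even}(C_g)\cong k,\qquad H^{\rm odd}(C_g)\cong k[y_2]/(y_2^p).\qedhere\]
\end{proof}

In this example $\Jac(W)_g=k[[y_1,y_2]]/(y_1^2,y_1y_2,y_2^{p+1})$. So the sector is not cyclic, and its dimension differs from that of $\Jac(W)_g$.

\subsection{Realization of spinor complexes}
We use translations $u\mapsto u-A(z)$ with invariant coefficients. Actions of a related form are studied by Lorenzini-Schr\"oer \cite{LoS}.

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
Let $\mathfrak n$ be the maximal ideal of $T$. For elements $e_{ij}\in\mathfrak n$ put
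\[ c_i=B_i-z_iA_i^{p-1}+\sum_je_{ij}A_j^p,\qquad \psi_j=z_j-\sum_ie_{ij}A_i.\]
We first choose the $e_{ij}$ so that $c_1,\cdots,c_m$ is a system of parameters of $T$. Let $\fa=\mathfrak n\cdot(A_1^p,\cdots,A_m^p)$. We use the following form of prime avoidance \cite[Theorem 124]{Kap}: if $(c)+\fa$ lies in none of finitely many given primes, then some element of $c+\fa$ lies in none of them.

Choose $c_i\in B_i-z_iA_i^{p-1}+\fa$ successively, outside those minimal primes of $(c_1,\cdots,c_{i-1})$ which do not contain $\fa$. By induction, a prime containing $c_1,\cdots,c_i$ but not $\fa$ has height at least $i$. Since $\fa\subset\mathfrak n$, every prime containing $c_1,\cdots,c_m$ therefore contains $\fa$. Such a prime contains all $A_i$, and hence all $B_i$. So it equals $\mathfrak n$, as required.

Now let $R=k[[u_1,\cdots,u_m,z_1,\cdots,z_m]]$, with the variables in this order, and put
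\[ g(u,z)=(u-A(z),z),\qquad W=\sum_ic_iu_i+\sum_i\psi_iu_i^p.\]
Clearly $g^p=1$. The function $W$ is invariant because $\sum c_iA_i+\sum\psi_iA_i^p=\sum A_iB_i=0$.

We have $\partial W/\partial u_i=c_i$. Put $F_l=\partial W/\partial z_l$. Since $\psi_j\equiv z_j$ modulo $\mathfrak n^2$, the element $F_l$ is congruent modulo $\mathfrak nR$ to $u_l^p$ plus a linear form in $u$. Hence $(z,F)$ is a system of parameters of $R$. So $F$ is a regular sequence, and $R/(F)$ is a free $T$-module of finite rank $r\geq1$. It follows that $\Jac(W)=R/(F,c)$ is nonzero and finite dimensional.

Next, $a^g=(A,0)$ and $b^g=(B',F)$, where
\[ B_i'=c_i+\psi_iA_i^{p-1}=B_i+\sum_j\big(e_{ij}A_j^{p-1}-e_{ji}A_i^{p-1}\big)A_j.\]
The matrix in brackets is alternating, so $\sum(B_i'-B_i)\theta_i=\iota\pi$ for a $2$-form $\pi$. By \eqref{eq:gauge},
\[ K(gy,y)\cong K(A\mid B)\otimes_TK(0\mid F).\]
The dual of $K(0\mid F)$ is isomorphic to $K(F\mid0)$. By Lemma \ref{lem:reduction}, $C_g$ is therefore quasi-isomorphic to $hom_T(K(A\mid B),T)\otimes_TR/(F)$. As $R/(F)\cong T^r$, this proves the claim.
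\end{proof}

\begin{remark}
Theorem \ref{thm:criterion} decides when a sector is free with a generator that does not vanish at the origin. One may also ask when $H(C_g)\cong\Jac(W)_g$ merely as a module. For $n=2$ this is still equivalent to the complete intersection condition, by Proposition \ref{prop:two}. In general it forces $\Jac(W)_g$ to be Gorenstein. Indeed, a spinor complex and its dual have isomorphic cohomology, so $H(C_g)$ is its own Matlis dual by \eqref{eq:duality}. For $n\geq3$ we do not have a criterion for this weaker property.
\end{remark}

\subsection{An example}
Let $k$ have characteristic $p$, and let $G=SL_2(\F_p)$ act linearly on $k[y_1,y_2]$. It preserves
\[ W=y_1y_2^p-y_1^py_2,\qquad\text{with}\qquad\Jac(W)=k[y_1,y_2]/(y_1^p,y_2^p).\]
The elements with $d_g=1$ are the $p^2-1$ transvections. On the fixed line of a transvection $W$ vanishes identically, so \eqref{eq:classical} would give an infinite dimensional sector. By Theorem \ref{thmB} the sector is in fact $k[t]/(t^p)\cdot\xi_g$, with $\xi_g$ odd. Each of the remaining $p^3-p^2-p$ nontrivial elements contributes an even line $k\cdot\xi_g$. Altogether
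\[ \dim\Jac'(W,G)=p^2+p(p^2-1)+(p^3-p^2-p)=2|G|.\]

For $s,t\in\F_p^*$ let $g_ty=(y_1,y_2+ty_1)$ and $h_sy=(y_1+sy_2,y_2)$. For $g_t$ we have $P=\{2\}$, $\varphi(\theta_1)=0$ and $\pi=0$. For $h_s$ we have $P=\{1\}$, $\varphi(\theta_2)=0$ and $\pi=0$.

Since $d_{g_th_s}=2$, formula \eqref{eq:pf} gives $\sigma_{g_t,h_s}=\langle e^\Omega\theta_1''\theta_2',\theta_1''\theta_2'\rangle=1$. For the pair $(g_t,g_{-t})$ we have $\Omega=H_{22}\theta_2''\theta_2'$. Put $F(z)=W(y_1,z)$. Then $F(y_2-ty_1)=F(y_2)$ and $F'=-y_1^p$, so
\[ H_{22}=F[y_2,\,y_2-ty_1,\,y_2]=\frac{F'(y_2)}{ty_1}=-t^{-1}y_1^{p-1}.\]
We conclude that
\[ \xi_{g_t}\bullet\xi_{h_s}=\xi_{g_th_s},\qquad \xi_{g_t}\bullet\xi_{g_{-t}}=-t^{-1}y_1^{p-1},\qquad\xi_{g_t}\bullet\xi_{g_{t'}}=0\quad(t'\neq0,-t),\]
where the last product vanishes by parity. The element $y_1^{p-1}$ generates the annihilator of $y_1$ in $\Jac(W)$, as Proposition \ref{prop:frob} requires.

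\end{document}
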